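\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Nm}{Nm}
\title{Multiplicity of Hecke eigenvalues in towers of prime power level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix a weight $k\geq2$, an integer $N$ and a prime $\ell\nmid N$. For a set of primes $p$ of density one, we show that only finitely many non-CM newforms (up to twist) of weight $k$ and level dividing some $N\ell^n$ are killed by the Hecke operator $\cT_p$. For fixed nebentypus, the same holds for all eigenvalues of bounded degree. For every $p\nmid N\ell$, we show that each eigenvalue of $\cT_p$ in level $N\ell^n$ and fixed nebentypus has multiplicity $O(\ell^{n/2})$. This exponent is sharp.
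\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $S_{k,\chi}(N)$ be the space of cusp forms of weight $k$, level $N$ and nebentypus $\chi$. For $p\nmid N$, write $m_p(\lambda,k,\chi,N)$ for the dimension of the $\lambda$-eigenspace of $\cT_p$. Bounding this number meets the same obstacle as bounding the multiplicity of a Laplace eigenvalue: a single eigenvalue has Plancherel measure zero, and the trace formula resolves the spectrum only down to a logarithmic scale. For fixed $p$, Serre's equidistribution theorem \cite{Serre97}, made effective by Murty and Sinha \cite{MS}, gives
\begin{equation}\label{log}
m_p(\lambda,k,1,N)\ll \frac{\dim S_{k,1}(N)}{\log (kN)}.
\end{equation}

Sardari \cite{Sardari} passed this barrier for $\lambda=0$ in the weight aspect. He bounded $m_p(0,k,\chi,N)$ independently of the even weight $k$ when $p\geq5$. He also conjectured that in large weight every newform with $a_p=0$ has complex multiplication (CM). Calegari and Sardari \cite{CS} proved the conjecture for odd $p$ and even weights.

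Both papers deform $p$-adic Galois representations whose ramification away from $p$ is fixed, so they do not apply when the level grows. Serre's applications to modular Jacobians lie in the level aspect. There, as far as we know, nothing better than a logarithmic saving has been proved, even along the powers of one prime; see \cite{KMRX} for a recent bound of the shape \eqref{log}.

We fix $k\geq 2$ and let the level run through $N\ell^n$, where $\ell\nmid N$ is any prime. Our first theorem gives the correct exponent for every $p$.

\begin{thm}\label{thmA}
Let $p\nmid N\ell$ be a prime and $\chi$ a character modulo $N\ell^{n_0}$. There is a constant $C$ such that
\[
m_p(\lambda,k,\chi,N\ell^n)\leq C\ell^{n/2}\qquad\text{for all }n\geq n_0\text{ and all }\lambda\in\mathbb{C}.
\]
Moreover, $m_p(0,k,\chi',N\ell^n)\leq C$ for every $n$ and every character $\chi'$ modulo $N\ell^n$ whose conductor is divisible by $\ell^n$.
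\end{thm}

CM forms show that the exponent $1/2$ cannot be lowered. Take a Hecke character of infinity type $k-1$ of an imaginary quadratic field in which $p$ is inert, and multiply it by the ring class characters of conductor dividing $\ell^n$. The associated theta series are $\gg\ell^n$ newforms with $a_p=0$. They have a common nebentypus, and their levels divide $N\ell^{2n+O(1)}$ for a suitable $N$.

Our main theorem says that, for almost all $p$, the CM forms account for all but finitely many examples in the whole tower.

\begin{thm}\label{thmB}
Fix $k,N,\ell$, a character $\chi$ modulo $N\ell^{n_0}$, and $d\geq1$. For all primes $p$ outside a set of natural density zero, there are only finitely many non-CM newforms $f$ of weight $k$, nebentypus $\chi$ and level dividing some $N\ell^n$ such that
\[
[\Q(a_p(f)):\Q]\leq d.
\]
\end{thm}

In particular, Sardari's conjecture holds for almost all $p$ when the weight is replaced by the level.

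\begin{cor}\label{corC}
Fix $k,N,\ell$. For all primes $p$ outside a set of density zero, the non-CM newforms of weight $k$, any nebentypus and level dividing some $N\ell^n$ with $a_p=0$ lie in finitely many twist classes. For such $p$ and any fixed $\chi$, every newform in $S_{k,\chi}(N\ell^n)$ with $a_p=0$ has CM once $n$ is large enough.
\end{cor}

Theorem~\ref{thmB} also has a geometric consequence in weight two. For almost all $p$, only finitely many non-CM simple factors of the Jacobians $J_0(N\ell^n)$, up to isogeny, have a reduction with a nonzero factor of dimension at most $d$ over $\mathbb{F}_p$.

For a single non-CM form, Serre \cite{Serre81} showed that the primes with $a_p=0$ have density zero. That does not give Theorem~\ref{thmB}, since the tower contains infinitely many forms. Our proof is not effective, and it does not remove the exceptional primes. We expect that there are none.

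\begin{conj}
The conclusion of Theorem~\ref{thmB} holds for every prime $p\nmid N\ell$.
\end{conj}

\subsection{Outline of the proof}
We work $\ell$-adically instead of $p$-adically. The cokernel of $\cT_p-\lambda$ on completed homology is a torsion module over the Iwasawa algebra of a three-dimensional group. Harris's estimate \cite{Harris}, used as in the work of Calegari and Emerton \cite{CE}, then gives Theorem~\ref{thmA}.

A newform of level $N\ell^{2n}$ and fixed nebentypus has $\gg\ell^n$ Galois conjugates for local reasons, and this matches the upper bound. So the forms in Theorem~\ref{thmB} have Hecke fields of bounded degree over $\Q(\mu_{\ell^\infty})$. In Section~\ref{sec3} we make this bound locally uniform in the Frobenius element at $p$.

Infinitely many such forms lie on a curve $\cT_p=\lambda$ in the spectrum of the $\ell$-adic Hecke algebra, whose generic fibre has dimension at most two. Hida \cite{Hida} and Stubley \cite{Stubley} study small Hecke fields in ordinary families through the rigidity of power series at roots of unity, and we borrow this idea. Our curve is not known to be ordinary, and we cannot show that it has CM. We show instead that it satisfies an algebraic differential equation depending only on the degree bound (Section~\ref{sec4}).

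Finally, we replace the Frobenius element by a random element $g$ of the Galois group. A Bertini theorem (Section~\ref{sec5}) shows that for almost every $g$, and for all elements near it, no level curve of the trace of $g$ satisfies this equation, apart from finitely many fixed curves. Chebotarev's theorem finishes the proof.

\subsection{Notations}
We may assume that $n_0\geq2$. Let $\cF$ be the set of normalized newforms of weight $k$ whose level divides some $N\ell^n$ and whose nebentypus has conductor dividing $N\ell^{n_0}$. This set is stable under Galois conjugation. Every newform of weight $k$ and level dividing some $N\ell^n$ has a twist in $\cF$, because every character of $1+\ell^2\Z_\ell$ is a square. Each twist class meets $\cF$ in a finite set, because the twisting character is unramified outside $N\ell$ and its square lies in a finite set. Hence Corollary~\ref{corC} follows from Theorem~\ref{thmB}.

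We write $c(f)$ for the exponent of $\ell$ in the level of $f$, $\pi_f$ for its local component at $\ell$, and $\Q(f)$ for its Hecke field. Put $\Q_\infty=\Q(\mu_{\ell^\infty})$ and fix an embedding $\bar\Q\to\bar\Q_\ell$. The \emph{house} of an algebraic number is the largest absolute value of its conjugates.

Let $\cG$ be the Galois group of the maximal extension of $\Q$ unramified outside $N\ell\infty$, and let $\rho_f:\cG\to GL_2(\bar\Q_\ell)$ be the representation attached to $f$. The words ``null'' and ``almost every'' refer to Haar measure. Implied constants may depend on $k,N,\ell,n_0$.

\section{Newforms in the tower}
\subsection{Local components}
Let $K_n=1+\ell^nM_2(\Z_\ell)$ with $n\geq n_0$, and let $f\in\cF$. Conjugate $K_n$ by $\mathrm{diag}(\ell^n,1)$ and decompose the invariants under $\mathrm{diag}(\Z_\ell^\times,1)$. The theory of newforms gives
\begin{equation}\label{twist}
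\dim\pi_f^{K_n}=\sum_{\psi\bmod \ell^n}\max\big(0,\,2n+1-c(f\otimes\psi)\big).
\end{equation}
If $c(f)\leq 2n$, then $c(f\otimes\psi)\leq2n$ for each $\psi$ in the sum \cite[Proposition 3.64]{Shimura}. Hence
\begin{equation}\label{dimpi}
\dim\pi_f^{K_n}\leq(2n+1)\ell^n,\qquad\text{and}\qquad \dim\pi_f^{K_n}\geq\varphi(\ell^n)\ \text{ if }c(f)\leq2n.
\end{equation}

The next lemma is a weak form of a result of Brumer \cite{Brumer}.

\begin{lem}\label{root}
For each $f\in\cF$ there is a root of unity of order $\ell^m$, with $c(f)\leq 2m+O(1)$, whose degree over $\Q(f)$ is at most two.
\end{lem}
\begin{proof}
Consider the Weil--Deligne representation of $f$ at $\ell$. The characteristic polynomials of inertia have coefficients in $\Q(f)$ \cite{Carayol}. There are finitely many primitive representations up to twist, and the determinant has bounded conductor. So $c(f)=O(1)$ in the primitive case.

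In the other cases, the representation is built from two characters of $\Q_\ell^\times$, or is induced from a character of a quadratic extension. Let $\psi$ be one of these characters, defined on $K^\times$, and let $\ell^m$ be the $\ell$-part of its order on $\mathcal O_K^\times$. Choose $\psi$ with $m$ maximal. Then a root of unity of order $\ell^m$ is an eigenvalue of inertia. Moreover, each of the characters is trivial on $(1+\ell^2\mathcal O_K)^{\ell^m}=1+\ell^{m+2}\mathcal O_K$. The conductor formula gives $c(f)\leq 2m+O(1)$.
\end{proof}

We also need the following standard fact.

\begin{lem}\label{ribet}
If $f,f'\in\cF$ are non-CM and are not twists of each other, then the closed set $\{g\in\cG:\tr\rho_f(g)=\tr\rho_{f'}(g)\}$ is null.
\end{lem}
\begin{proof}
The Zariski closures of the two images contain $SL_2$ \cite{Ribet}. By Goursat's lemma, the closure of the image of $\rho_f\times\rho_{f'}$ contains $SL_2\times SL_2$. Otherwise the adjoint representations would be isomorphic and the forms would be twists. So the difference of the traces is an analytic function on the image that vanishes on no open subset.
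\end{proof}

\subsection{Completed homology}
Let $Z$ be the group of scalars in $K_{n_0}$. The group $G=K_{n_0}/Z$ is a uniform pro-$\ell$ group of dimension three, and the image of $K_n$ is $G_n=G^{\ell^{n-n_0}}$. Put $\Lambda=\Z_\ell[[G]]$, a Noetherian domain.

Let $Y_n$ be the open modular curve of level $\Gamma_1(N)$ away from $\ell$ and level $ZK_n$ at $\ell$. It is a Galois cover of $Y_{n_0}$ with group $G/G_n$. It has $O(1)$ components and $O(\ell^{2n})$ cusps. Let $H_n$ be its first homology with coefficients in the dual of the usual weight $k$ local system over $\Z_\ell$, and put $M=\varprojlim H_n$.

Since $Y_{n_0}$ is homotopy equivalent to a finite graph, each $H_n$ is free over $\Z_\ell$, and there is an exact sequence
\[
0\to M\to\Lambda^{r_1}\to\Lambda^{r_0}\to M_0\to0
\]
with $M_0$ finitely generated over $\Z_\ell$. Thus $M$ is finitely generated and torsion-free over $\Lambda$. The kernel and cokernel of $M_{G_n}\to H_n$ are subquotients of $H_2(G_n,M_0)$ and $H_1(G_n,M_0)$, so their ranks are bounded.

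Let $\T\subset\prod_n\mathrm{End}(H_n)$ be the closed subring generated by the operators $\cT_q$ and $\langle q\rangle$ for $q\nmid N\ell$. It acts on $M$ and commutes with $\Lambda$. By the Eichler--Shimura isomorphism, $\T$ acts semisimply on $H_n\otimes\bar\Q_\ell$, so it is reduced. It carries a continuous two-dimensional determinant of $\cG$ whose trace
\[
t:\cG\to\T\qquad\text{satisfies}\qquad t(\mathrm{Frob}_q)=\cT_q .
\]
Since $G$ is pro-$\ell$, every residual eigensystem occurs in the mod $\ell$ homology of $Y_{n_0}$. By \cite[Section 3]{Chenevier}, $\T$ is therefore a finite product of complete Noetherian local rings. We write $\fm$ for its Jacobson radical.

Each $f\in\cF$ defines a homomorphism $h\mapsto h(f)$ from $\T$ to $\bar\Q_\ell$. Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_\ell$. For $h\in\T\otimes\mathcal O$, let $\kappa_n(h)$ be the dimension of the kernel of $h$ on $H_n\otimes\bar\Q_\ell$. Extending scalars to $\mathcal O$, we have, uniformly in $h$,
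\begin{equation}\label{control}
\kappa_n(h)=\rank\,(M/hM)_{G_n}+O(1).
\end{equation}
The Eichler--Shimura isomorphism also gives
\begin{equation}\label{ES}
\sum_{f\in\cF,\ h(f)=0}\dim\pi_f^{K_n}\ \leq\ \kappa_n(h)\ \leq\ 2N\!\!\sum_{f\in\cF,\ h(f)=0}\!\!\dim\pi_f^{K_n}+O(\ell^{2n}).
\end{equation}

Let $\mathbb F$ be the residue field of $\mathcal O$, and let $\fn$ be the maximal ideal of $\mathbb F[[G]]$. The \emph{order} of a nonzero $u\in\mathbb F[[G]]$ is the largest $\nu$ with $u\in\fn^\nu$. We need Harris's estimate with an explicit constant.

\begin{lem}\label{harris}
Let $Q$ be an $\mathcal O[[G]]$-module generated by $e_1,\dots,e_r$, and put $\bar Q=Q\otimes_{\mathcal O}\mathbb F$.
\begin{enumerate}
\item If $u_i\in\mathbb F[[G]]$ has order $\nu_i$ and $u_ie_i\in\fn^{\nu_i+1}\bar Q$ for each $i$, then $\rank Q_{G_n}\leq(\sum\nu_i)\ell^{2n}$.
\item If $Q$ is torsion, then $\rank Q_{G_n}=O_Q(\ell^{2n})$. Otherwise $\rank Q_{G_n}\gg\ell^{3n}$ for large $n$.
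\end{enumerate}
\end{lem}
\begin{proof}
We have $\mathrm{gr}\,\mathbb F[[G]]=\mathbb F[X_1,X_2,X_3]$ \cite[Theorem 7.24]{DDMS}. The graded module of $\bar Q_{G_n}$ is a quotient of
\[
\bigoplus_i\mathbb F[X_1,X_2,X_3]/(\mathrm{gr}\,u_i,X_1^{\ell^n},X_2^{\ell^n},X_3^{\ell^n}).
\]
At most $\nu_i\ell^{2n}$ monomials with exponents less than $\ell^n$ are not divisible by the leading monomial of $\mathrm{gr}\,u_i$. This proves (1).

If $Q$ is torsion, divide by its $\mathcal O$-torsion. Each $e_i$ is then killed by an element with nonzero reduction, and (1) applies. If $Q$ is not torsion, it has a nonzero map to $\mathcal O[[G]]$. The cokernel is torsion, which gives the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
Serre's theorem with nebentypus \cite[Section 5]{Serre97} says that, as the level tends to infinity, the normalized eigenvalues of $\cT_p$ become equidistributed for a measure without atoms, uniformly in the character. So $m_p(\lambda\psi(p),k,\chi\psi^2,N\ell^{2n})=o(\ell^{2n})$ uniformly in $\psi$ modulo $\ell^n$. By \eqref{twist} and \eqref{ES},
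\begin{equation}\label{serre}
\kappa_n(\cT_p-\lambda)=o(\ell^{3n})
\end{equation}
for each algebraic integer $\lambda$. By \eqref{control} and Lemma~\ref{harris}(2), the module $M/(\cT_p-\lambda)M$ is torsion, and $\kappa_n(\cT_p-\lambda)=O_\lambda(\ell^{2n})$.

We remove the dependence on $\lambda$. Since $M$ is Noetherian, each generator $e_i$ satisfies $P_i(\cT_p)e_i=0$ for a monic $P_i\in\Lambda[X]$. Let $W$ be the saturation in $\Lambda$ of the $\Z_\ell$-span of the coefficients of the $P_i$. Then $W/\ell W$ is a finite-dimensional subspace of $\mathbb F_\ell[[G]]$. So its nonzero elements have bounded order, and the same bound holds after extending the residue field.

For all but finitely many $\lambda$, every $P_i(\lambda)$ is nonzero. A scalar multiple of $P_i(\lambda)$ is then a primitive element of $W\otimes\mathcal O$. It kills $e_i$ in $M/(\cT_p-\lambda)M$ modulo $\mathcal O$-torsion. Lemma~\ref{harris}(1) gives $\kappa_n(\cT_p-\lambda)\ll_p\ell^{2n}$ uniformly in $\lambda$. By \eqref{dimpi} and \eqref{ES},
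\begin{equation}\label{count}
\#\{f\in\cF:\ a_p(f)=\lambda,\ c(f)\leq j\}\ll_p\ell^{j/2}.
\end{equation}
A newform $f$ contributes at most $N(n+1-c(f))$ to the multiplicity in level $N\ell^n$. Summing \eqref{count} over $j\leq n$ proves the first assertion.

For the second assertion, we may assume that $n\geq n_0$. Suppose that $m$ newforms of level dividing $N\ell^n$ have nebentypus $\chi'$ and $a_p=0$. The character $\chi'$ has at least $\varphi(\ell^{n-2})$ conjugates, so these forms have at least $m\varphi(\ell^{n-2})$ conjugates in total. Twist each conjugate into $\cF$ by a character modulo $\ell^{n+1}$. The result has $c\leq2n+2$ and $a_p=0$.

This map is at most two-to-one, because the local component before twisting is a principal series with one unramified character. So \eqref{count} gives $m\ll_p1$. \qed

\section{Bounding the Hecke fields}\label{sec3}
The constant in \eqref{count} depends on $p$. We now show that it is locally bounded as a function of $\mathrm{Frob}_p$, outside a closed null set. This takes some care, because $t$ is continuous for the $\fm$-adic topology and need not be continuous for the $\ell$-adic one.

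\subsection{Zero sets of matrix coefficients}
Let $R$ be a finite product of complete Noetherian local rings with finite residue fields. Call a continuous function $\phi:\cG\to R$ \emph{finite} if its left translates span a finitely generated $R$-module. Finite functions form an $R$-algebra, and this algebra is stable under derivations $R\to R$.

The function $t$ is finite. Indeed, modulo each minimal prime of $\T$ it is the trace of a two-dimensional representation over a field. So an element of the span of its translates is determined by its values at a fixed finite set of points.

\begin{lem}\label{boundary}
If $\phi$ is finite and $J\subset R$ is an ideal, then the boundary of $\phi^{-1}(J)$ is null.
\end{lem}
\begin{proof}
Put $S=\phi^{-1}(J)$, which is closed. A finite intersection of translates of $S$ is the common zero set modulo $J$ of a submodule of a fixed Noetherian module. So these intersections satisfy the descending chain condition.

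Suppose that $\partial S$ is not null. Choose a minimal such intersection $S'\subset S$ for which $S'\cap\partial S$ is not null. For all $\gamma$ in a small open subgroup, $S'\cap\gamma S'\cap\partial S$ is not null, and so $S'\subset\gamma S'$. Hence $S'$ is stable under that subgroup. It is therefore open and does not meet $\partial S$, a contradiction.
\end{proof}

\subsection{A locally uniform estimate}
The localization $\Lambda_{(\ell)}$ of $\Lambda$ at $\ell\Lambda$ is a noncommutative discrete valuation ring. Let $\Delta$ be its residue division ring, and put $L=\Lambda_{(\ell)}\otimes_\Lambda M$, a free module of some rank $r$.

For $h\in\T$, let $\mu(h)$ be the length of $L/hL$. It is finite exactly when $M/hM$ is torsion. It does not change if $L$ is replaced by another $\T$-stable lattice.

\begin{lem}\label{rees}
To each ideal $I\subset\T$ containing a power of $\ell$ one can attach an integer $e(I)\geq0$ and a finite set $\mathcal J(I)$ of ideals between $\ell I$ and $I$, with the following properties.
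\begin{enumerate}
\item We have $e(I)\leq\mu(h)$ for every $h\in I$.
\item If $h\in I$ lies in no member of $\mathcal J(I)$, then $hI^jL=I^{j+1}L$ for large $j$.
\item If $I'$ contains a power of $\ell$ and lies in a member of $\mathcal J(I)$, then $e(I')>e(I)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\ell^m\in I$, and put $L_j=I^jL$. By the Hilbert--Serre argument over the Artinian ring $\Lambda_{(\ell)}/\ell^m$, the length of $L_j/L_{j+1}$ is eventually polynomial in $j$. It is at most $mr$, so it is eventually constant. Let $e(I)$ be this constant.

The Rees algebra $\mathcal R=\bigoplus I^j$ acts on $\bar L=\bigoplus L_j/\ell L_j$. This module is Noetherian under the joint action of $\Delta$ and $\mathcal R$, and each graded piece has dimension $r$ over $\Delta$.

It has finitely many associated primes in $\mathcal R$. To see this, take a prime that is maximal among the annihilators of nonzero homogeneous elements. The submodule it kills is $\Delta$-stable and has no other associated prime. Divide by that submodule and repeat; the process stops.

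Call an associated prime \emph{relevant} if it does not contain $\mathcal R_1$. Let $\mathcal J(I)$ consist of the ideals $\mathfrak P\cap\mathcal R_1$ with $\mathfrak P$ relevant.

Let $h\in\mathcal R_i$ with $i\geq1$. If $h$ lies in no relevant prime, its kernel on $\bar L$ is killed by a power of $\mathcal R_+$ and so vanishes in large degrees. If $h$ lies in a relevant prime $\mathfrak P$, its kernel contains a shift of $\mathcal R/\mathfrak P$ and so is nonzero in all large degrees. By Nakayama's lemma and a dimension count, $hL_j=L_{j+i}$ for large $j$ in the first case and not in the second. Therefore
\[
\mu(h)\geq i\,e(I),\quad\text{with equality if and only if $h$ lies in no relevant prime.}
\]
This proves (1) and (2).

For (3), homogeneous prime avoidance gives $i\geq1$ and $h\in (I')^{i}$ with $\mu(h)=i\,e(I')$. As an element of $\mathcal R_i$, this $h$ lies in a relevant prime. Hence $\mu(h)>i\,e(I)$.
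\end{proof}

\begin{prop}\label{uniform}
Almost every $g_0\in\cG$ has a neighbourhood $U$, and a constant $C$, such that
\[
\kappa_n\big(P(t(g))\big)\leq C\ell^{2n}
\]
for all $g\in U$, all $n\geq n_0$ and all monic $P\in\Z_\ell[X]$ of degree $d$.
\end{prop}
\begin{proof}
We impose two conditions on $g_0$.

First, $g_0$ should avoid the countably many null sets of Lemma~\ref{ribet}. Then $P(t(g_0))$ vanishes at only finitely many non-CM forms, and each of them contributes $O(n\ell^n)$ to \eqref{ES}. The CM fields that occur are unramified outside $N\ell$, so each CM form in $\cF$ is killed by one of finitely many $\cT_q$. By \eqref{serre}, the CM forms contribute $o(\ell^{3n})$. Lemma~\ref{harris}(2) now shows that $\mu(P(t(g_0)))<\infty$ for every $P$.

For the second condition, fix a decreasing basis $\cG_m$ of open normal subgroups. For a coset $U$ of $\cG_m$, put
\[
I(m,U,P)=\big(\ell^m,\ P(t(g)):g\in U\big).
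\]
The sets $\{g:P(t(g))\in J\}$ with $J\in\mathcal J(I(m,U,P))$ depend on $P$ only modulo $\ell^{m+1}$, so there are countably many of them. We require $g_0$ to avoid their boundaries, which are null by Lemma~\ref{boundary}.

By compactness, it suffices to treat the polynomials $P$ near a given $P_0$. Put $h_0=P_0(t(g_0))$ and $I_m=I(m,g_0\cG_m,P_0)$. Since $e(I_m)\leq\mu(h_0)$, we can choose $I=I_m$ with $e(I)$ maximal. If $h_0$ lay in some $J\in\mathcal J(I)$, the second condition would give $I_{m'}\subset J$ for large $m'$, contrary to Lemma~\ref{rees}(3). Hence $h_0I^jL=I^{j+1}L$ for some $j$.

Let $e_1,\dots,e_s$ generate $M'=I^{j+1}M$ over $\Lambda$. There are $u_i\in\Lambda\setminus\ell\Lambda$ and $m_i\in I^jM$ with $u_ie_i=h_0m_i$. Let $\nu$ bound the orders of the reductions of the $u_i$. The module $M'/\ell M'$ modulo $\fn^{\nu+1}$ is finite, so it is killed by some $\fm^b$.

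Let $(g,P)$ be close to $(g_0,P_0)$, and put $h=P(t(g))$. Then $h\in I$, and the Artin--Rees lemma gives $h-h_0\in\fm^bI$. In $Q=M'/hI^jM$ we have $u_ie_i=(h_0-h)m_i$, and the image of this element in $\bar Q$ lies in $\fn^{\nu+1}\bar Q$. By Lemma~\ref{harris}(1), $\rank Q_{G_n}\leq s\nu\ell^{2n}$. Since $Q[1/\ell]=(M/hM)[1/\ell]$, the result follows from \eqref{control}.
\end{proof}

\begin{cor}\label{degree}
Let $U$ be as in Proposition~\ref{uniform}. There is an integer $D$ with the following property. If $U$ contains a Frobenius element at $p$, and $f\in\cF$ has $[\Q(a_p(f)):\Q]\leq d$, then $[\Q_\infty\Q(f):\Q_\infty]\leq D$.
\end{cor}
\begin{proof}
Choose a monic $P\in\Z[X]$ of degree $d$ with $P(a_p(f))=0$. Then $P(\cT_p)$ vanishes at every conjugate of $f$. Take $n=\max(n_0,\lceil c(f)/2\rceil)$. By \eqref{dimpi} and \eqref{ES},
\[
[\Q(f):\Q]\,\varphi(\ell^n)\leq C\ell^{2n}.
\]
Let $\zeta$, of order $\ell^m$, be given by Lemma~\ref{root}, so that $n\leq m+O(1)$. Then
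\[
[\Q(f)(\zeta):\Q(\zeta)]\leq \frac{2[\Q(f):\Q]}{\varphi(\ell^m)}\ll C.\qedhere
\]
\end{proof}

\section{Curves with many small points}\label{sec4}
Put $A_0=\Z_\ell[[x,y]]$. Call a point of the open unit bidisc over $\bar\Q_\ell$ \emph{$(B,D)$-small} if its coordinates are algebraic integers of house at most $B$ and of degree at most $D$ over $\Q_\infty$. We show that a curve through infinitely many such points satisfies a differential equation.

We use the Manin--Mumford theorem for formal tori. A \emph{flat} in $\mu_{\ell^\infty}^r$ is a subset that becomes $\mu_{\ell^\infty}^e\times\{\eta\}$, with $\eta\in\mu_{\ell^\infty}^{r-e}$, after a multiplicative change of coordinates in $GL_r(\Z_\ell)$.

\begin{thm}[Monsky]\label{monsky}
The common zeros in $\mu_{\ell^\infty}^r$ of an ideal of $\Z_\ell[[z_1-1,\dots,z_r-1]]$ form a finite union of flats.
\end{thm}
\begin{proof}
See \cite[Section 2]{Monsky}, and also \cite{Serban}.
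\end{proof}

\begin{prop}\label{ode}
Given $B$ and $D$, there is a nonzero polynomial $\Xi$ over $\Z$, in some number $s$ of variables, with the following property. Let $\Phi\in A_0$ be irreducible, with $\Phi\nmid\Phi_y$ and with infinitely many $(B,D)$-small zeros. Then
\[
\Xi\Big(\frac{dy}{dx},\dots,\frac{d^sy}{dx^s}\Big)=0\quad\text{in }\Frac(A_0/\Phi),\qquad\text{where }\frac{d}{dx}=\partial_x-\frac{\Phi_x}{\Phi_y}\partial_y.
\]
\end{prop}
\begin{proof}
We first recall an argument of Cassels \cite{Cassels}. Let $\zeta$ have order $\ell^m$, and let $\gamma\in\Z[\zeta]$ have bounded house. Write $\gamma=\sum_{0\leq i<\ell^{m-1}}\gamma_i\zeta^i$ with $\gamma_i\in\Z[\mu_\ell]$. The mean square of the conjugates of $\gamma$ is the sum of the corresponding means for the $\gamma_i$, and each nonzero $\gamma_i$ contributes at least $1$. So $\gamma$ is a sum of boundedly many elements of $\pm\mu_{\ell^\infty}$.

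It follows that there is a finite list of pairs of monic polynomials $P(x;z)$, $Q(y;z)$ over $\Z[z_1,\dots,z_r]$ with the following property. For each small point, the minimal polynomials of its two coordinates over $\Q_\infty$ are $P(x;\underline\zeta)$ and $Q(y;\underline\zeta)$, for some pair in the list and some $\underline\zeta\in\mu_{\ell^\infty}^r$.

For each pair, the ring
\[
\mathcal U=\Q[c_1,\dots,c_r,z_1,\dots,z_r,x,y][1/P_xQ_y]/(P,Q)
\]
is \'etale over $\Q[c,z]$. So it has a unique derivation $\theta$ with $\theta c_i=0$ and $\theta z_i=c_iz_i$. The algebra $\mathcal U[1/\theta x]$ is finitely generated of dimension at most $2r$. Hence its elements $(\theta/\theta x)^iy$, for $1\leq i\leq s=2r+1$, satisfy a nonzero polynomial relation over $\Z$. Let $\Xi$ be the product of these relations over the list.

Now let $\Phi$ be given. Choose one tuple $\underline\zeta$ for each small zero $(\alpha,\beta)$. Among the infinite sets of triples $(\alpha,\beta,\underline\zeta)$ belonging to one pair $(P,Q)$, choose a set $S$ whose ideal in $A_0[[z_1-1,\dots,z_r-1]]$ is maximal. A series that vanishes at infinitely many members of $S$ then vanishes on all of $S$. In particular, the quotient ring $R$ is a domain. The kernel of $A_0\to R$ is exactly $(\Phi)$, since a larger prime has only finitely many zeros.

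Let $R_0$ be the image of $\Z_\ell[[z-1]]$ in $R$. By Theorem~\ref{monsky} and the choice of $S$, the kernel is the ideal of a single flat. Thus
\[
R_0=\Z_\ell[\eta][[w_1-1,\dots,w_e-1]],
\]
and each $z_i$ is a root of unity times $\prod_jw_j^{c_{ij}}$ with $c_{ij}\in\Z_\ell$. The ring $R$ is finite over $R_0$, because $P=Q=0$ in $R$. So the derivations $w_j\,\partial/\partial w_j$ extend to $\Frac R$.

The element $x$ is transcendental over $\Q_\ell$, since $dx/dx=1$. Hence one of these derivations, say $\theta_j$, does not kill $x$. Otherwise all of them would kill the coefficients of the minimal polynomial of $x$ over $R_0$.

Minimal polynomials are separable, so $P_xQ_y\neq0$ in $R$. Sending $c_i$ to $c_{ij}$ therefore defines a homomorphism $\mathcal U[1/\theta x]\to\Frac R$ that carries $\theta$ to $\theta_j$.

A nonzero multiple of $\theta_j$ preserves $R$, and is thus continuous. Hence $\theta_ju=u_x\theta_jx+u_y\theta_jy$ for every $u\in A_0$. Taking $u=\Phi$ shows that $\theta_j/\theta_jx$ restricts to $d/dx$ on $\Frac(A_0/\Phi)$. This proves the proposition.
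\end{proof}

We rewrite this equation as a condition on a function whose level curves we study. Let $\tau_{ij}$, for $i+j\geq1$, be variables standing for the derivatives $\partial_x^i\partial_y^j\tau$. On the field they generate, put
\[
\nabla=\tau_{01}\partial_x-\tau_{10}\partial_y,\qquad y_1=-\tau_{10}/\tau_{01},\qquad y_{i+1}=\nabla y_i/\tau_{01}.
\]
The $y_i$ are algebraically independent, as one sees by substituting $\tau=y-\phi(x)$. For large $b$, the expression $\tau_{01}^b\,\Xi(y_1,\dots,y_s)$ is therefore a nonzero polynomial divisible by $\tau_{01}$. Define
\begin{equation}\label{F}
F_1=\text{the product of its distinct irreducible factors},\qquad F_2=\nabla F_1,
\end{equation}
normalized to have integer coefficients.

\begin{lem}\label{coprime}
The polynomials $F_1$ and $F_2$ are coprime over $\Q$.
\end{lem}
\begin{proof}
Since $F_1$ is squarefree, it suffices to show that no irreducible $F$ divides $\nabla F$. Among the variables $\tau_{ij}$ of highest order in $F$, take the one with $i$ maximal. The variable $\tau_{i+1,j}$ does not occur in $F$, and its coefficient in $\nabla F$ is $\tau_{01}\,\partial F/\partial\tau_{ij}$. So $F\mid\nabla F$ forces $F\mid\tau_{01}$. By symmetry it also forces $F\mid\tau_{10}$, which is impossible.
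\end{proof}

\section{Components of the Hecke algebra}\label{sec5}
Consider the Zariski closure of the non-CM points of $\cF$ in $\mathrm{Spec}\,\T$. Throughout this section, $A$ is the normalization of the coordinate ring of one of its irreducible components. It is a complete local domain, finite over that ring. We still write $t$ for the trace with values in $A$. The values of the determinant are algebraic over $\Q_\ell$, since the weight is fixed and the nebentypus has bounded order.

\subsection{Dimension and coordinates}
The following deduction from the vanishing of adjoint Selmer groups is standard; compare \cite{Allen}.

\begin{lem}\label{dim}
The Krull dimension of $A$ is at most three.
\end{lem}
\begin{proof}
It suffices to show that the tangent space of $\T[1/\ell]$ at a non-CM form $f$ has dimension at most two. This space embeds in $H^1(\cG,V)$, where $V=\mathrm{ad}^0\rho_f$. Newton and Thorne \cite{NT} proved that $H^1_f(\Q,V)=0$ for every non-CM newform of weight at least two and every $\ell$. So $H^1(\cG,V)$ embeds in
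\[
\bigoplus_{v\mid N\ell}H^1(\Q_v,V)/H^1_f(\Q_v,V).
\]
The local components of $f$ are generic. By local-global compatibility \cite{Carayol,Saito} and \cite[Section 1]{Allen}, we have $H^0(\Q_v,V(1))=0$ for every $v$. The local Euler characteristic formula now shows that the summand vanishes for $v\neq\ell$ and has dimension $3-1=2$ for $v=\ell$.
\end{proof}

For the rest of this section, assume that $\dim A=3$. A small perturbation of a system of parameters is again a system of parameters. So we can choose $x,y$ in the dense subring $\Z[\cT_q,\langle q\rangle]$ of $\T$ such that $A$ is finite over $A_0=\Z_\ell[[x,y]]$. By Deligne's bound, there is a constant $B$ such that
\begin{equation}\label{house}
x(f)\text{ and }y(f)\text{ are integers of }\Q(f)\text{ of house at most }B\quad\text{for all }f\in\cF.
\end{equation}

Choose a nonzero $\delta\in\ell A_0$ with the following properties.
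\begin{enumerate}
\item[(i)] The ring $A[1/\delta]$ is \'etale over $A_0[1/\delta]$. In particular, $\partial_x$ and $\partial_y$ extend to it.
\item[(ii)] The function $t$ is the trace of a representation $\rho:\cG\to GL_2(A[1/\delta])$ whose entries are $A[1/\delta]$-linear combinations of translates of $t$.
\item[(iii)] At every $\bar\Q_\ell$-point of $A[1/\delta]$, the Zariski closure of the image of $\rho$ contains $SL_2$.
\end{enumerate}
For (ii), note that $t$ is absolutely irreducible over $\Frac A$. Complex conjugation has eigenvalues $\pm1$, so the representation is defined over $\Frac A$.

For (iii), note that the condition holds exactly when $\mathrm{Sym}^6\rho$ is absolutely irreducible. This is the case at a non-CM form. So some Gram determinant
\[
\det\big(\tr\mathrm{Sym}^6\rho(g_ig_j)\big)_{1\leq i,j\leq49}\in A
\]
is nonzero, and we take $\delta$ to be a multiple of it.

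\subsection{A Bertini theorem}
Fix $D$, and let $F_1,F_2$ be the polynomials \eqref{F} attached to $B$ and $D$. Substitute $\tau_{ij}=\partial_x^i\partial_y^jt(g)$ in them and multiply by a fixed large power of $\delta$. This gives finite functions $F_1(g)$ and $F_2(g)$ from $\cG$ to $A$.

Call $g$ \emph{regular} if no height one prime $\fy\subset A$ with $\delta\notin\fy$ contains both $F_1(g)$ and $F_2(g)$.

\begin{prop}\label{bertini}
Almost every $g_0\in\cG$ has a neighbourhood consisting of regular elements.
\end{prop}

We use the following form of Sard's theorem. Here $E$ denotes a finite extension of $\Q_\ell$.

\begin{lem}\label{sard}
Let $W$ be a second countable $E$-analytic manifold of dimension at most $s$, and let $\varpi:W\to E^s$ be analytic. Then $\varpi^{-1}(z)$ is countable for almost every $z\in\Z_\ell^s$.
\end{lem}
\begin{proof}
We use induction on $\dim W$. We may assume that $W$ is a polydisc on which $\varpi$ is given by power series. Let $r$ be the maximal rank of $\varpi$.

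The locus of smaller rank lies in the zero set of a nonzero series $\phi$. That set is covered by the countably many smooth hypersurfaces $\{\partial^\alpha\phi=0,\ d\partial^\alpha\phi\neq0\}$, to which the induction applies.

On the complement the rank is constant. If $r=s$, the fibres are discrete. If $r<s$, the image is covered by countably many submanifolds of $E^s$ of positive codimension. Each of them meets $\Z_\ell^s$ in a null set, since it lies locally in the zero set of a nonzero series.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bertini}]
\emph{Step 1: the jets of $\rho$ have large image.}
Let $\xi_0:A\to E$ be a continuous homomorphism with $\xi_0(\delta)\neq0$. By (i), the coordinates $x,y$ identify a neighbourhood $V$ of $\xi_0$, among the $E$-points of $A$, with a closed bidisc. The elements of $A[1/\delta]$ become convergent power series on $V$. By (ii), $\rho$ becomes a continuous representation over the Tate algebra of $V$, with constant determinant.

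Let $j\geq1$ be at least the order of the differential polynomial $F_2$, and put $E_j=E[X,Y]/(X,Y)^{j+1}$. For $\xi\in V$, write $\jet_\xi$ for the Taylor expansion at $\xi$, with values in $E_j$. Let $\cG^0=\ker\det\rho$, and let $\mathfrak h\subset\fsl(E_j)$ be the $E$-span of the Lie algebra of $\jet_{\xi_0}\rho(\cG^0)$. We claim that $\mathfrak h=\fsl(E_j)$.

By (iii), $\mathfrak h$ surjects onto $\fsl(E)$. Modulo $(X,Y)^2$, the kernel of this surjection is $\fsl\otimes W$ for a subspace $W\subset EX+EY$. Suppose that $W$ is proper, and choose a surjection $E_j\to E[\epsilon]/\epsilon^2$ that kills $W$. By Whitehead's lemma, the image of $\mathfrak h$ is then conjugate to $\fsl(E)$.

The image of $\cG$ normalizes this subalgebra, so after conjugation it lies in $GL_2(E)\cdot(1+\epsilon E)$. Its determinant is constant, so it lies in $GL_2(E)$. Thus all traces and determinants have zero $\epsilon$-part, and hence so do $x$ and $y$. This contradicts surjectivity. Therefore $W=EX+EY$, and the claim follows by taking brackets, since $[\fsl,\fsl]=\fsl$.

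\smallskip
\emph{Step 2: almost every element is regular.}
Choose pro-$\ell$ elements $\gamma_1,\dots,\gamma_s\in\cG^0$ close to the identity such that the jets of the $\log\rho(\gamma_i)$ at $\xi_0$ span $\fsl(E_j)$. For $z\in\mathcal O_E^s$, put
\[
\Gamma(z)=\prod_{i=1}^s\exp\big(z_i\log\rho(\gamma_i)\big).
\]
Shrink $V$ and replace the $\gamma_i$ by large $\ell$-power powers. We may then assume that $z\mapsto\jet_\xi\Gamma(z)$ is a submersion $\mathcal O_E^s\to SL_2(E_j)$ for every $\xi\in V$.

Fix $g\in\cG$. The map $(\xi,z)\mapsto\jet_\xi(\rho(g)\Gamma(z))$ is a submersion from $V\times\mathcal O_E^s$ to the smooth variety
\[
\mathcal M=\{m\in M_2(E_j):\det m=\det\rho(g)\}.
\]
The matrices with scalar constant term have codimension three in $\mathcal M$. On their complement, $\tr:\mathcal M\to E_j$ is smooth. By Lemma~\ref{coprime}, the equations $F_1=F_2=0$ on the jet $\tr m$ therefore cut out a subvariety of codimension at least two.

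The preimage of this subvariety in $V\times\mathcal O_E^s$ is a finite union of manifolds of dimension at most $s$. Apply Lemma~\ref{sard} to its projection to the second factor. For almost every $z\in\Z_\ell^s$, the two functions $F_i(g\gamma_1^{z_1}\cdots\gamma_s^{z_s})$ have only countably many common zeros in $V$.

Let $\mathcal B_V$ be the set of $g$ such that the image of $\{F_1(g)=F_2(g)=0\}\subset V$ under $x$ or under $y$ contains a disc. It is a countable union of closed sets. By Fubini's theorem and the invariance of Haar measure,
\[
\mathrm{vol}(\mathcal B_V)=\int_{\cG}\int_{\Z_\ell^s}1_{\mathcal B_V}(g\gamma_1^{z_1}\cdots\gamma_s^{z_s})\,dz\,dg=0.
\]
Countably many such $V$ cover the $E$-points of $A[1/\delta]$ for all $E$. If $g$ is not regular, the curve defined by the offending prime $\fy$ has a smooth point in one of these $V$. Then $g\in\mathcal B_V$. So almost every $g$ is regular.

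\smallskip
\emph{Step 3: openness.}
Let $g_0$ be regular. By Lemma~\ref{boundary}, we may assume that it avoids the boundaries of the sets $\{g:\mathrm{ord}_{\mathfrak w}F_1(g)\geq m\}$, for all $m$ and all height one primes $\mathfrak w\ni\delta$. We have $F_1(g_0)\neq0$, since otherwise $F_2(g_0)=0$ as well.

Let $\Nm$ be the norm from $A$ to the factorial ring $A_0$. Let $\varepsilon$ be the part of $\Nm F_1(g_0)$ composed of primes dividing $\delta$. For $g$ near $g_0$ and each $\mathfrak w\ni\delta$, we have $\mathrm{ord}_{\mathfrak w}F_1(g)\geq\mathrm{ord}_{\mathfrak w}F_1(g_0)$. Hence
\[
\Nm F_1(g)=\varepsilon\,u(g),
\]
where $u(g)\in A_0$ is continuous in $g$, and $u(g_0)$ is coprime to $\delta$.

Put $\mathfrak a(g)=(u(g),F_1(g),F_2(g))\subset A$. A height one prime containing $u(g_0)$ does not contain $\delta$. So the regularity of $g_0$ gives $\dim A/\mathfrak a(g_0)\leq1$. Choose $v\in\fm_A$ and $b\geq1$ with $\fm_A^b\subset\mathfrak a(g_0)+(v)$. By Nakayama's lemma, the same inclusion holds for all $g$ near $g_0$. Thus $\dim A/\mathfrak a(g)\leq1$ for these $g$.

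A height one prime that contains $F_1(g)$ and $F_2(g)$ but not $\delta$ would also contain $u(g)$, and hence $\mathfrak a(g)$. This is impossible, so $g$ is regular.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}
Call a prime $p\nmid N\ell$ \emph{exceptional} if infinitely many non-CM forms $f\in\cF$ have $[\Q(a_p(f)):\Q]\leq d$. We prove a more precise statement.

\begin{thm}\label{strong}
The closure in $\cG$ of the set of Frobenius elements at exceptional primes is null.
\end{thm}

This closure is stable under conjugation. It is therefore contained in open and closed sets, stable under conjugation, of arbitrarily small measure. So Theorem~\ref{strong} and Chebotarev's theorem imply Theorem~\ref{thmB}.

\begin{proof}[Proof of Theorem~\ref{strong}]
Let $p$ be exceptional, and let $g$ be a Frobenius element at $p$. By Deligne's bound, $a_p(f)$ takes only finitely many values of degree at most $d$. So there is an irreducible $P\in\Z[X]$ such that $P(t(g))$ vanishes at infinitely many non-CM forms.

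Infinitely many of these forms lift to one of the finitely many rings $A$ of Section~\ref{sec5}. Passing to an infinite subset, we may assume that the ideal $\fy\subset A$ of these points is prime. Then
\[
P(t(g))\in\fy,\qquad \ell\notin\fy,\qquad \dim A/\fy\geq2.
\]
By Lemma~\ref{dim}, there are two cases. Either $\dim A=3$ and $\fy$ is a height one prime not containing $\delta$, or $\fy$ belongs to a finite list independent of $p$. That list consists of the zero ideals and the height one primes containing $\delta$. We show that almost every $g_0\in\cG$ has a neighbourhood in which neither case occurs.

\smallskip
\emph{Case 1: $\fy$ belongs to the finite list.}
The elements of $(A/\fy)[1/\ell]$ that are algebraic over $\Q_\ell$ form a field $E$, and $t(g)\in E$. This field embeds in the residue field of any closed point, so it is finite over $\Q_\ell$. Infinitely many non-CM points of $A/\fy$ therefore induce the same embedding of $E$.

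Among these points we can choose, depending only on $\fy$, two forms $f,f'$ that are not twists of each other. Then $\tr\rho_f(g)=\tr\rho_{f'}(g)$. By Lemma~\ref{ribet}, $g$ lies in a closed null set that depends only on $\fy$.

\smallskip
\emph{Case 2: $\dim A=3$, and $\fy$ has height one and does not contain $\delta$.}
Let $g_0$ satisfy the conclusion of Proposition~\ref{uniform}, and that of Proposition~\ref{bertini} for every such $A$ and every $D$. Almost every $g_0$ does. Take $U$ and $D$ from Corollary~\ref{degree}, and shrink $U$ so that all its elements are regular for this $D$. Suppose that $g\in U$.

Write $\fy\cap A_0=(\Phi)$. By Corollary~\ref{degree} and \eqref{house}, $\Phi$ has infinitely many $(B,D)$-small zeros.

Put $\tau=t(g)$ and $\nabla=\tau_y\partial_x-\tau_x\partial_y$. Let $w$ be a uniformizer of $A_\fy$, and write $P(\tau)=wv$. The element $P'(\tau)$ is a unit in $A_\fy$, and
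\[
P'(\tau)\,\nabla w=w\,(v_yw_x-v_xw_y).
\]
Hence $\nabla$ preserves $\fy A_\fy$.

We claim that $F_1(g)\in\fy$. If $\tau_y$ vanishes modulo $\fy$, this holds because $\tau_{01}$ divides $F_1$.

Otherwise, $\nabla\Phi\equiv0$ gives $\Phi_x\equiv(\tau_x/\tau_y)\Phi_y$ modulo $\fy$. The reduced curve $\Phi=0$ is generically smooth, so $\Phi_x$ and $\Phi_y$ do not both vanish on it. It follows that $\Phi\nmid\Phi_y$, and that $\nabla/\tau_y$ induces $d/dx$ on $\Frac(A_0/\Phi)$. The expressions $y_i$ of Section~\ref{sec4} therefore specialize to $d^iy/dx^i$ modulo $\fy$. By Proposition~\ref{ode}, $\Xi(y_1,\dots,y_s)$ vanishes modulo $\fy$, and the claim follows from \eqref{F}.

Since $F_2=\nabla F_1$ and $\nabla$ preserves $\fy A_\fy$, we also have $F_2(g)\in\fy$. So $g$ is not regular, a contradiction. This completes the proof.
\end{proof}

\begin{thebibliography}{KMRX26}
\bibitem[All16]{Allen} P. Allen, Deformations of polarized automorphic Galois representations and adjoint Selmer groups, \emph{Duke Math. J.} 165 (2016).
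\bibitem[Bru95]{Brumer} A. Brumer, The rank of $J_0(N)$, \emph{Ast\'erisque} 228 (1995).
\bibitem[CE09]{CE} F. Calegari and M. Emerton, Bounds for multiplicities of unitary representations of cohomological type in spaces of cusp forms, \emph{Ann. of Math.} 170 (2009).
\bibitem[CS21]{CS} F. Calegari and N. T. Sardari, Vanishing Fourier coefficients of Hecke eigenforms, \emph{Math. Ann.} 381 (2021); arXiv:2003.07570.
\bibitem[Car86]{Carayol} H. Carayol, Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986).
\bibitem[Cas69]{Cassels} J. W. S. Cassels, On a conjecture of R. M. Robinson about sums of roots of unity, \emph{J. Reine Angew. Math.} 238 (1969).
\bibitem[Che14]{Chenevier} G. Chenevier, The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings, in \emph{Automorphic forms and Galois representations}, Vol.~1, Cambridge, 2014.
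\bibitem[DDMS99]{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge, 1999.
\bibitem[Har79]{Harris} M. Harris, $p$-adic representations arising from descent on abelian varieties, \emph{Compositio Math.} 39 (1979); correction, 121 (2000).
\bibitem[Hid11]{Hida} H. Hida, Hecke fields of analytic families of modular forms, \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem[KMRX26]{KMRX} A. J. Kumar, S. Mondal, E. Ross and H. Xue, Effective Hecke eigenvalue equidistribution over the Atkin--Lehner subspaces, arXiv:2609.17806.
\bibitem[Mon81]{Monsky} P. Monsky, On $p$-adic power series, \emph{Math. Ann.} 255 (1981).
\bibitem[MS09]{MS} M. R. Murty and K. Sinha, Effective equidistribution of eigenvalues of Hecke operators, \emph{J. Number Theory} 129 (2009).
\bibitem[NT23]{NT} J. Newton and J. Thorne, Adjoint Selmer groups of automorphic Galois representations of unitary type, \emph{J. Eur. Math. Soc.} 25 (2023); arXiv:1912.11265.
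\bibitem[Rib77]{Ribet} K. Ribet, Galois representations attached to eigenforms with Nebentypus, in \emph{Modular functions of one variable V}, Lecture Notes in Math. 601, 1977.
\bibitem[Sai97]{Saito} T. Saito, Modular forms and $p$-adic Hodge theory, \emph{Invent. Math.} 129 (1997).
\bibitem[Sar18]{Sardari} N. T. Sardari, Bounds on the multiplicity of the Hecke eigenvalues, arXiv:1810.02014.
\bibitem[Srb16]{Serban} V. Serban, An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture, arXiv:1607.01428.
\bibitem[Ser81]{Serre81} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, \emph{Publ. Math. IH\'ES} 54 (1981).
\bibitem[Ser97]{Serre97} J.-P. Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$, \emph{J. Amer. Math. Soc.} 10 (1997).
\bibitem[Shi71]{Shimura} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton, 1971.
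\bibitem[Stu21]{Stubley} E. Stubley, Classical forms of weight one in ordinary families, arXiv:2111.04834.
\end{thebibliography}
\end{document}
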